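\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of symmetry and monotonicity]{A short proof of symmetry and angular monotonicity under a Morse index constraint in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for the equation
\[
-\Delta u=f(|x|,u)
\]
in a bounded or unbounded radial domain of the plane, where $f$ or $\partial f/\partial u$ is convex in $u$. A theorem of Gladiali concerns solutions with finite Dirichlet integral which are invariant under the rotation of angle $2\pi/k$ and have Morse index at most two among invariant functions. It states that such a solution is either radial, or symmetric about a line and strictly monotone in the polar angle in a sector of opening $\pi/k$. We give a short proof which treats all these domains and both convexity assumptions together. It needs no eigenfunctions and no maximum principle for small or exterior domains.
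\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} semilinear elliptic equations, Morse index, reflection symmetry, angular monotonicity, unique continuation.}

\section{Introduction}

The subject of this note is the shape of classical solutions to
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=f(|x|,u)\qquad & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subseteq\R^2$ is a disc, an annulus or the exterior of a disc, centered at the origin, or else the whole plane, in which case there is no boundary condition. The functions $f(|x|,s)$ and $f'(|x|,s):=\frac{\partial f}{\partial s}(|x|,s)$ are locally H\"older continuous on $\bar\Omega\times\R$.

By the theorem of Gidas, Ni and Nirenberg \cite{GNN}, positive solutions in a disc are radial if $f$ does not increase with $|x|$. Without these hypotheses even least energy solutions can fail to be radial, see \cite{SSW} and \cite{AP}. Pacella \cite{P} discovered that a low Morse index and a convex nonlinearity still force a partial symmetry. Her result was extended by Pacella and Weth \cite{PW} and by Gladiali, Pacella and Weth \cite{GPW}. In a radial domain of $\R^N$, if $f$ or $f'$ is convex, a solution with finite Dirichlet integral and Morse index at most $N$ is axially symmetric and monotone in the angle from the axis.

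Gladiali \cite{G} found the counterpart of these results for planar solutions with a rotational invariance. Fix an integer $k\geq1$, and call a function \emph{$k$-invariant} if it is unchanged by the rotation of angle $2\pi/k$ about the origin. To a solution $u$ we attach the operator and the bilinear form
\[
L:=-\Delta-f'(|x|,u),\qquad
Q(v,\phi):=\int_\Omega\big(\nabla v\cdot\nabla\phi-f'(|x|,u)\,v\phi\big)\,dx,
\]
and we write $Q(v):=Q(v,v)$. The \emph{$k$-Morse index} $m_k(u)$ is the largest dimension of a space of $k$-invariant $C^1$ functions, compactly supported in $\Omega$, on which $Q$ is negative definite. In polar coordinates $(r,\theta)$, for $\psi\in\R$, let $\sigma_\psi(r,\theta):=(r,2\psi-\theta)$ be the reflection in the line through the origin of direction $(\cos\psi,\sin\psi)$. We set $u_\theta:=\partial u/\partial\theta$ and
\[
S_\psi^+:=\Big\{(r,\theta)\in\Omega:\ r>0,\ \psi<\theta<\psi+\frac\pi k\Big\},\qquad
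S_\psi^-:=\sigma_\psi(S_\psi^+).
\]
The following statement comprises the three main results of \cite{G}, namely Theorems 1.1, 1.2 and 1.3 there.

\begin{theorem}[Gladiali]\label{main}
Let $u$ be a $k$-invariant solution to \eqref{P} with
\[
m_k(u)\leq2.
\]
If $\Omega$ is unbounded, assume that $|\nabla u|\in L^2(\Omega)$. Suppose that $f(r,\cdot)$ is convex for every $r$, or that $f'(r,\cdot)$ is convex for every $r$. Then either $u$ is radial, or there is an angle $\psi$ such that $u\circ\sigma_\psi=u$ in $\Omega$ and $u_\theta$ is strictly positive in one of the sectors $S_\psi^+$, $S_\psi^-$ and strictly negative in the other.
\end{theorem}

The proof in \cite{G}, which is the only one we know of, follows the scheme of \cite{PW} and \cite{GPW}. It looks for a symmetry axis with the further property that $Q$ is nonnegative in the adjacent sector. This is done in one way when $f$ is convex and in another when $f'$ is convex. The second argument splits into further cases, involving sectors of opening $\pi/2k$. All the steps are then repeated for unbounded domains, with the help of several lemmas from \cite{GPW}.

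Our purpose is to give a shorter proof. It rests on two observations.

The first is that \emph{any} symmetry axis is good enough. If $u$ is symmetric but not monotone, then $u_\theta$ splits into four pieces, and this is too many for index two (Proposition \ref{monotone}). No convexity is needed here. We may therefore argue by contradiction and assume that $u$ has no axis at all, which removes the most laborious case of \cite{G}.

The second is that the index can be detected on a fixed compact annulus $A\subset\Omega\setminus\{0\}$. The bound $m_k(u)\leq2$ yields a linear map $T$, with values in $\R^2$, which only sees the restriction of a function to $A$. This map is injective on the span of two functions built from $u-u\circ\sigma_\psi$ (Lemma \ref{injective}). The injectivity gives a starting position for a rotating line, and it also lets the line move, because the relevant inequality has to be checked only on $A$. In this way the origin, the boundary and the region near infinity drop out of the rotating line argument.

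Several ingredients come from earlier work. The rotating line method and the use of convexity to compare $L$ with the equation for $u-u\circ\sigma_\psi$ are taken from \cite{P} and \cite{PW}. The even test functions for convex $f'$, and the way unique continuation is applied to them, are due to \cite{PW}. The cut-off argument in Lemma \ref{key} and the use of Hopf's lemma on a compact annulus come from \cite{GPW}. Our determinant is a form of the intermediate value argument of \cite{G}, freed from eigenfunctions. Proposition \ref{monotone} is Courant's nodal domain argument applied to $u_\theta$. Derivatives of a solution have often been used in this manner, see \cite{AP}, \cite{AT} and \cite{M}; the closest instance is a lemma of Gladiali and Greco \cite[Section 3]{GG} on solutions of index at most one in a sector. We do not rely on any result of these papers, so for $k=1$ we also reprove the planar case of the symmetry theorems of \cite{PW} and \cite{GPW}.

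\section{Notations and preliminary results}\label{se:2}

From now on $u$ is as in Theorem \ref{main}, but in this section we make no convexity assumption.

We use elliptic regularity and two classical facts. Let $D\subseteq\R^2$ be open and connected, let $V$ be locally H\"older continuous on $\bar D$, and let $v\in H^1_{\rm loc}(D)$ be a weak solution to $-\Delta v=Vv$ in $D$. Then $v\in C^2(D)$, and the following hold.
\begin{enumerate}[(a)]
\item \emph{Strong maximum principle and Hopf's lemma} \cite[Section 3.2]{GT}. If $v\leq0$ and $v\not\equiv0$, then $v<0$ in $D$. If moreover $v$ is $C^1$ up to a smooth portion of $\partial D$ and vanishes there, then its outer normal derivative is positive on that portion.
\item \emph{Unique continuation} \cite{JK}. If $v$ vanishes on a nonempty open set, then $v\equiv0$ in $D$.
\end{enumerate}

\subsection*{Reflections}
By regularity up to the boundary \cite{GT}, $u\in C^2(\bar\Omega)$. In particular $|\nabla u|\in L^2(\Omega)$ also when $\Omega$ is bounded. Put
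\[
w_\psi:=u-u\circ\sigma_\psi,\qquad
V_\psi:=\int_0^1f'\big(|x|,\,tu+(1-t)\,u\circ\sigma_\psi\big)\,dt .
\]
The functions $w_\psi$ and $u_\theta=x_1\partial_2u-x_2\partial_1u$ are $k$-invariant, belong to $C^1(\bar\Omega)$ and vanish on $\partial\Omega$. Since \eqref{P} is invariant under reflections and rotations, they satisfy
\begin{equation}\label{linear}
-\Delta w_\psi=V_\psi w_\psi,\qquad -\Delta u_\theta=f'(|x|,u)\,u_\theta\qquad\text{in }\Omega,
\end{equation}
weakly and hence classically. From $|u_\theta|\leq|x||\nabla u|$ and $w_\psi(r,\theta)^2\leq2\pi\int_0^{2\pi}u_\theta(r,t)^2\,dt$ we get
\begin{equation}\label{L2}
u_\theta/|x|\in L^2(\Omega),\qquad w_\psi/|x|\in L^2(\Omega).
\end{equation}

Write $\psi^*:=\psi+\pi/k$, and let
\[
H_\psi:=\{(r,\theta)\in\Omega:\ r>0,\ \sin k(\theta-\psi)>0\}
\]
be the union of the $k$ rotated copies of $S_\psi^+$. Then
\begin{equation}\label{star}
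w_{\psi^*}=w_\psi,\qquad H_{\psi^*}=\sigma_\psi(H_\psi),\qquad H_{\psi^{**}}=H_\psi,\qquad H_\psi\cap H_{\psi^*}=\emptyset .
\end{equation}
Let $z$ be $k$-invariant and odd with respect to $\sigma_\psi$. On the ray $\theta=\psi+j\pi/k$, with $j$ an integer, $\sigma_\psi$ acts as the rotation of angle $-2j\pi/k$, so $z$ vanishes there. Thus $z=0$ outside $H_\psi\cup H_{\psi^*}$. With $z^\pm:=\max\{\pm z,0\}$, and $\chi$ denoting characteristic functions, we call
\[
z^+\chi_{H_\psi},\qquad z^-\chi_{H_\psi},\qquad z^+\chi_{H_{\psi^*}},\qquad z^-\chi_{H_{\psi^*}}
\]
the \emph{pieces} of $z$. At each point at most one of them is nonzero. The reflection $\sigma_\psi$ exchanges the first with the fourth and the second with the third.

\subsection*{The map $T$}
Let $X$ be the space of $k$-invariant, locally Lipschitz functions on $\bar\Omega$ which vanish on $\partial\Omega$, and let $X_0$ consist of those with bounded support. An element of $X_0$ belongs to $H^1_0(\Omega\cap B)$ for a large disc $B$ centered at the origin. Since a point of the plane has zero capacity, it is an $H^1$-limit of functions in $C_0^\infty((\Omega\cap B)\setminus\{0\})$, and by averaging over the $k$ rotations we can take these to be $k$-invariant. Negative definiteness of $Q$ on a finite-dimensional space survives such an approximation of a basis. Hence $m_k(u)$ is also the largest dimension of a subspace of $X_0$ on which $Q$ is negative definite, and this dimension is attained by a subspace
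\[
Y=\operatorname{span}\{\varphi_1,\varphi_2\},\qquad \varphi_1,\varphi_2\in X_0\cap C_0^\infty(\Omega\setminus\{0\}).
\]
If $m_k(u)<2$, we take one or both of the $\varphi_i$ to be zero. We fix an annulus
\[
A=\{r_1\leq|x|\leq r_2\}\subset\Omega,\qquad 0<r_1<r_2<\infty,
\]
which contains the supports of $\varphi_1$ and $\varphi_2$, and define $T:X\to\R^2$ by
\begin{equation}\label{T}
Tv:=\big(Q(v,\varphi_1),\,Q(v,\varphi_2)\big)
=\Big(\int_Av\,L\varphi_1\,dx,\ \int_Av\,L\varphi_2\,dx\Big).
\end{equation}

The next lemma is the only place where the behavior of $u$ at infinity matters.

\begin{lemma}\label{key}
Fix $\psi$. Let $(z,V)=(w_\psi,V_\psi)$ if $w_\psi\not\equiv0$, and $(z,V)=(u_\theta,f'(|x|,u))$ if $w_\psi\equiv0$, so that $z$ is odd with respect to $\sigma_\psi$ in both cases. Let $v$ be a linear combination of the pieces of $z$. Then $v\in X$. If $Tv=0$ and
\begin{equation}\label{circle}
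\int_{|x|=r}\big(V-f'(|x|,u)\big)v^2\,ds\leq0\qquad\text{for every circle }\{|x|=r\}\subset\Omega,
\end{equation}
then $Lv=0$ in $\Omega$.
\end{lemma}

\begin{proof}
The pieces of $z$ belong to $X$, because $z\in C^1(\bar\Omega)$ vanishes on $\partial H_\psi$ and on $\partial H_{\psi^*}$. We can write $v=cz$, where $c$ is constant on each of the four open sets on which a piece is positive, and zero elsewhere. Both $cz$ and $c^2z$ are combinations of pieces, and their gradients are $c\nabla z$ and $c^2\nabla z$ almost everywhere.

Let $\eta_n(x):=\min\{1,(2-|x|/n)^+\}$. Testing the equation $-\Delta z=Vz$ from \eqref{linear} with $\eta_n^2c^2z\in X_0$ gives
\[
\int_\Omega V\eta_n^2v^2=\int_\Omega c^2\,\nabla z\cdot\nabla(\eta_n^2z)
=\int_\Omega|\nabla(\eta_nv)|^2-\int_\Omega v^2|\nabla\eta_n|^2 .
\]
Since $\eta_n$ is radial, \eqref{circle} and \eqref{L2} imply
\begin{equation}\label{cutoff}
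\begin{split}
Q(\eta_nv)&=\int_\Omega\big(V-f'(|x|,u)\big)\eta_n^2v^2+\int_\Omega v^2|\nabla\eta_n|^2\\
&\leq4\int_{\Omega\cap\{|x|>n\}}\frac{v^2}{|x|^2}=:\varepsilon_n\longrightarrow0 .
\end{split}
\end{equation}

Let $N:=X_0\cap\ker T$ be the $Q$-orthogonal complement of $Y$ in $X_0$. As $Q$ is negative definite on $Y$, we have $X_0=Y\oplus N$. As $Y$ has maximal dimension, $Q\geq0$ on $N$, so the Cauchy--Schwarz inequality holds there. Take $\phi\in N$. For large $n$ we have $\eta_n=1$ on a disc containing $A$ and the support of $\phi$. Hence $\eta_nv\in N$ and, by \eqref{cutoff},
\[
Q(v,\phi)^2=Q(\eta_nv,\phi)^2\leq Q(\eta_nv)\,Q(\phi)\leq\varepsilon_nQ(\phi)\longrightarrow0 .
\]
Thus $Q(v,\cdot)$ vanishes on $N$. It vanishes on $Y$ because $Tv=0$, and therefore on all of $X_0$. Finally, for any $\phi\in C_0^\infty(\Omega)$, the number $Q(v,\phi)$ does not change when $\phi$ is replaced by its average over the $k$ rotations, which lies in $X_0$. So $Q(v,\phi)=0$.
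\end{proof}

As a first consequence, symmetry implies monotonicity.

\begin{proposition}\label{monotone}
Suppose that $u$ is not radial and that $w_\psi\equiv0$ for some $\psi$. Then $u_\theta$ is strictly positive in one of the sectors $S_\psi^+$, $S_\psi^-$ and strictly negative in the other.
\end{proposition}

\begin{proof}
Suppose that $u_\theta$ takes both signs in $S_\psi^+$. Then none of its four pieces is identically zero. The first three span a space of dimension three, which contains some $v\not\equiv0$ with $Tv=0$. Condition \eqref{circle} is trivial here, so $Lv=0$ by Lemma \ref{key}. But $v$ vanishes on the nonempty open set where the fourth piece is positive, and this contradicts unique continuation.

Hence $u_\theta$ does not change sign in $S_\psi^+$. It is not identically zero there, since otherwise oddness and $k$-invariance would make $u$ radial. By the strong maximum principle it has a strict sign in $S_\psi^+$, and by oddness it has the opposite sign in $S_\psi^-$.
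\end{proof}

\section{The case of $f$ or $f'$ convex}\label{se:3}

We now use convexity to find a symmetry axis. We fix one of the two assumptions of Theorem \ref{main} which $f$ satisfies, and define accordingly
\[
p_\psi:=
\begin{cases}
w_\psi^+\chi_{H_\psi} & \text{if $f$ is convex},\\[2pt]
w_\psi^+\chi_{H_\psi}+w_\psi^-\chi_{H_{\psi^*}} & \text{if $f'$ is convex}.
\end{cases}
\]
By \eqref{star}, both $p_\psi$ and $p_{\psi^*}$ are sums of pieces of $w_\psi$, and
\begin{equation}\label{disjoint}
p_\psi\,p_{\psi^*}\equiv0,\qquad p_{\psi^{**}}=p_\psi .
\end{equation}
Under the second assumption both are even with respect to $\sigma_\psi$. Under either assumption, for every circle $C\subset\Omega$ centered at the origin,
\begin{equation}\label{sign}
p_\psi=0\ \text{ on }C\quad\Longleftrightarrow\quad w_\psi\leq0\ \text{ on }C\cap H_\psi .
\end{equation}

\begin{lemma}\label{injective}
If $w_\psi\not\equiv0$, then $T$ is injective on $\operatorname{span}\{p_\psi,p_{\psi^*}\}$.
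\end{lemma}

\begin{proof}
Let $v$ belong to this span and satisfy $Tv=0$.

Suppose that $f$ is convex. At points where $v\neq0$ we have $u>u\circ\sigma_\psi$, and hence $V_\psi\leq f'(|x|,u)$ because $f'$ is nondecreasing in $s$. So \eqref{circle} holds, and $Lv=0$ by Lemma \ref{key}. Moreover $v$ vanishes on the open set $\{w_\psi<0\}$, which is nonempty because $w_\psi$ is odd and nontrivial. By unique continuation $v\equiv0$.

Suppose that $f'$ is convex. Then $V_\psi\leq\frac12f'(|x|,u)+\frac12f'(|x|,u\circ\sigma_\psi)$, that is,
\[
V_\psi-f'(|x|,u)\leq\tfrac12\big(f'(|x|,u\circ\sigma_\psi)-f'(|x|,u)\big).
\]
The right-hand side is odd with respect to $\sigma_\psi$ and $v$ is even. So \eqref{circle} holds again, and $Lv=0$. In particular $v\in C^2(\Omega)$. On the axis of $\sigma_\psi$ we have $v=0$ and, by evenness, also $\nabla v=0$. The function equal to $v$ on one side of the axis and to zero on the other is therefore a weak solution to the same equation in $\Omega$. It vanishes identically by unique continuation, and since $v$ is even, $v\equiv0$.
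\end{proof}

\begin{proposition}\label{axis}
There is an angle $\psi$ such that $w_\psi\equiv0$.
\end{proposition}

Theorem \ref{main} follows at once from this statement and Proposition \ref{monotone}.

\begin{proof}
Suppose that $w_\psi\not\equiv0$ for every $\psi$. By Lemma \ref{injective} and \eqref{sign},
\[
Z:=\{\psi\in\R:\ Tp_\psi=0\}=\{\psi:\ p_\psi\equiv0\}=\{\psi:\ w_\psi\leq0\text{ in }H_\psi\}.
\]
We show that $Z$ is closed, nonempty and open.

\smallskip
\noindent{\bf $Z$ is closed.} The function $p_\psi(x)$ is continuous in $(\psi,x)$, because the characteristic functions in its definition jump only where $w_\psi(x)=0$. By \eqref{T}, the map $\psi\mapsto Tp_\psi$ is continuous.

\smallskip
\noindent{\bf $Z$ is nonempty.} The continuous function
\[
d(\psi):=\det\big(Tp_\psi,\,Tp_{\psi^*}\big)
\]
satisfies $d(\psi^*)=-d(\psi)$ by \eqref{disjoint}, so it vanishes at some $\psi$. By Lemma \ref{injective}, the functions $p_\psi$ and $p_{\psi^*}$ are then linearly dependent. Their product is zero, so one of them vanishes identically.

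\smallskip
\noindent{\bf $Z$ is open.} On the rectangle $K:=[r_1,r_2]\times[0,\pi/k]$ consider
\[
g_\psi(r,t):=w_\psi(r,\psi+t)=u(r,\psi+t)-u(r,\psi-t).
\]
These functions vanish for $t=0$ and for $t=\pi/k$, and they depend continuously on $\psi$ in $C^1(K)$. Let $\psi_0\in Z$. In $S_{\psi_0}^+$ the function $w_{\psi_0}$ is nonpositive. It is not identically zero there, since otherwise it would vanish in $\Omega$ by oddness and $k$-invariance. By the strong maximum principle and Hopf's lemma, there is $\delta\in(0,\frac{\pi}{2k})$ such that, for $\psi=\psi_0$ and all $r\in[r_1,r_2]$,
\[
\begin{array}{rl}
\partial_tg_\psi(r,t)<0 & \text{ if }\ 0\leq t\leq\delta,\\[2pt]
g_\psi(r,t)<0 & \text{ if }\ \delta\leq t\leq\frac\pi k-\delta,\\[2pt]
\partial_tg_\psi(r,t)>0 & \text{ if }\ \frac\pi k-\delta\leq t\leq\frac\pi k.
\end{array}
\]
These are strict inequalities on compact sets, so they persist for $\psi$ near $\psi_0$. For such $\psi$ they give $g_\psi\leq0$ on $K$, that is, $w_\psi\leq0$ on $A\cap H_\psi$. By \eqref{sign} we have $p_\psi=0$ on $A$, and by \eqref{T} we conclude that $Tp_\psi=0$.

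\smallskip
It follows that $Z=\R$. In particular $0$ and $\pi/k$ belong to $Z$, so $w_0=w_{\pi/k}$ is nonpositive in $H_0\cup H_{\pi/k}$, and hence in $\Omega$. Being odd, it vanishes identically. This is a contradiction.
\end{proof}

\begin{remark}
The assumption $|\nabla u|\in L^2(\Omega)$ was used only to obtain \eqref{L2}. Theorem \ref{main} therefore holds under the weaker condition $u_\theta/|x|\in L^2(\Omega)$, with no restriction on the radial derivative.
\end{remark}

\section{Applications}

The multiplicity results in \cite[Section 6]{G} use Theorem \ref{main} through the following consequence, which we record for completeness.

\begin{corollary}
Let $u$ be a nonradial solution satisfying the assumptions of Theorem \ref{main}. Then the rotations about the origin which leave $u$ unchanged are exactly those whose angle is a multiple of $2\pi/k$.
\end{corollary}

\begin{proof}
Take a circle in $\Omega$ centered at the origin. By Theorem \ref{main} and $k$-invariance, the restriction of $u$ to this circle has exactly $k$ maximum points, and they are equally spaced. A rotation which leaves $u$ unchanged permutes them.
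\end{proof}

Thus two nonradial solutions which satisfy the assumptions of Theorem \ref{main} with different values of $k$ are distinct, even up to rotations and reflections. We refer to \cite{G} for the application to least energy and least energy nodal solutions of the Lane--Emden and H\'enon problems.

\end{document}
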